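\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\cIJ}{\overline{IJ}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\AJ}{\operatorname{AJ}}

\begin{document}

\title{Algebraic minimal classes and the Schottky problem for cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the intermediate Jacobian of a cubic threefold, the Fano surface represents the class $\theta^3/3!$. We prove that this class ceases to be algebraic in every larger family: the closure of the locus of intermediate Jacobians is an irreducible component of the locus in $\calA_5$ where $\theta^3/3!$ is the class of an algebraic cycle. The corresponding statement for effective cycles is due to Debarre. The proof combines an isoperimetric estimate near the toroidal boundary with a study of normal functions near the Segre cubic. We also show that $\theta^3/3!$ in dimension five is the only minimal class, other than those of divisors and points, that can be algebraic throughout a matroidal degeneration which is not cographic.
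\end{abstract}

\maketitle

A principally polarized abelian variety (ppav) $(A,\theta)$ of dimension $g$ carries the \emph{minimal classes} $\theta_k=\theta^k/k!\in H^{2k}(A,\ZZ)$. For $2\le k\le g-1$ there are two classical sources of subvarieties representing them: the Brill--Noether loci $W_{g-k}$ in Jacobians of curves and, for $(g,k)=(5,3)$, the Fano surface of lines in the intermediate Jacobian of a cubic threefold \cite{cg}. Debarre \cite{deb} conjectured that there are no others on indecomposable ppav. He proved that the closure $\cIJ\subset\calA_5$ of the ten-dimensional locus of intermediate Jacobians is an irreducible component of the locus where $\theta_3$ is \emph{effective}.

The integral Hodge conjecture predicted that nothing of this remains if negative coefficients are allowed. However, Engel, de Gaay Fortman and Schreieder \cite{egfs} showed that no odd multiple of $\theta_k$, $2\le k\le g-1$, is algebraic on a very general ppav of dimension $g\ge4$. They also proved this for $\theta_4$ on a very general point of $\cIJ$, which by Voisin \cite{voisin} implies that the very general cubic threefold is not stably rational. There is thus a Schottky problem for the loci
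$$
\calZ_{g,k}=\{(A,\theta)\in\calA_g\mid \text{an odd multiple of $\theta_k$ is the class of an algebraic cycle}\}.
$$
Each is a countable union of closed subvarieties, and by a \emph{component} we mean a maximal irreducible closed subvariety contained in it. For $g=5$ the class $2\theta_k$ is always algebraic, by \cite[Cor.~1.2]{egfs} and specialization. Hence $\calZ_{5,k}$ is the locus where $\theta_k$ itself is algebraic. Our main result is:

\begin{teo}[Main theorem]\label{teo:main}
The locus $\cIJ$ is an irreducible component of $\calZ_{5,3}$. In other words, if $Y\subset\calA_5$ is an irreducible closed subvariety strictly containing $\cIJ$, then no odd multiple of $\theta^3/3!$ is algebraic on a very general member of $Y$.
\end{teo}

No assumption is made on the singularities of $Y$, or on its position with respect to the boundary. The theorem determines the algebraic classes in every family containing the intermediate Jacobians.

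\begin{cor}\label{cor:classes}
Let $Y\supset\cIJ$ be an irreducible closed subvariety of $\calA_5$. On a very general member of $Y$, the groups of algebraic classes of codimension $2,3,4$ are generated by $2\theta_2,\theta_3,2\theta_4$ if $Y=\cIJ$, and by $2\theta_2,2\theta_3,2\theta_4$ otherwise.
\end{cor}

An effective cycle of class $\theta_3$ has bounded degree. The components of an arbitrary cycle $Z$ of this class do not, and we make no use of their geometry. We work instead with the normal function of $Z-Z^-$, where $Z^-=(-1)_*Z$. Let $H=H_1(A,\CC)$, and let $\omega\in\Lambda^2H$ be the class of the polarization. For $g=5$ the Lefschetz decomposition reads
\begin{equation}\label{eq:lefschetz}
\Lambda^3H=P\oplus\omega H,\qquad \Lambda^5H=Q\oplus\omega P\oplus\omega^2H,\qquad \Lambda^7H=\omega^2P\oplus\omega^3H .
\end{equation}
We show that if $Z$ has odd class, then the components of its normal function in $P$ and in $Q$ cannot both be torsion (Proposition \ref{pro:parity}). Theorem \ref{teo:main} then follows from:

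\begin{teo}\label{teo:nf}
Let $B$ be a smooth connected variety carrying a family of ppav of dimension $5$, whose classifying map is generically finite and dominant onto a closed subvariety $Y\subset\calA_5$.
\begin{itemize}
\item[(1)] If $Y=\cIJ$, then every admissible normal function on $B$ for the variation $P$ is torsion.
\item[(2)] If $Y\supsetneq\cIJ$, then every normal function on $B$ for the variation $Q$ is torsion.
\end{itemize}
\end{teo}

Both steps take place near one boundary point. Casalaina-Martin, Grushevsky, Hulek and Laza \cite{cmghl} proved that intermediate Jacobians of cubic threefolds degenerate within the matroidal locus of the second Voronoi compactification. We use the Segre cubic, whose matroid is the exceptional regular matroid $R_{10}$ by Gwena \cite{gwena}. Degenerations of Jacobians have cographic matroids, and $R_{10}$ is not cographic. Our last result says that such an exception can occur only for the pair $(g,k)$ singled out by Debarre.

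\begin{teo}\label{teo:matroid}
Let $2\le k\le g-1$ and $(g,k)\ne(5,3)$. If the very general fiber of a matroidal family of ppav of dimension $g$ lies in $\calZ_{g,k}$, then its matroid is cographic.
\end{teo}

The case $k=g-1$ is \cite[Thm.~1.6]{egfs}, and we deduce the other cases from it. The proofs of Theorems \ref{teo:main} and \ref{teo:nf} do not use the non-algebraicity results of \cite{egfs} or of its sequel \cite{es}.

Theorem \ref{teo:main} is a weak solution of the Schottky problem: we do not classify the other components of $\calZ_{5,3}$. This locus also contains the Jacobians, and it is stable under polarized isogenies of odd degree. For characterizations of intermediate Jacobians by the theta divisor, and for results on effective minimal classes on them, see \cite{cmf,cmps,horing}.

Several of our tools have a history. The infinitesimal method in Theorem \ref{teo:nf}(2) is that of Green, Voisin and Nori \cite{green,voisinbook,nori}. The cocycles in Proposition \ref{pro:P} are those describing singularities of normal functions in \cite{bfnp}. The normal function of the Fano surface itself was studied by Collino, Naranjo and Pirola \cite{cnp}. In Proposition \ref{pro:parity}, the role of the graph $K_4$ is suggested by Zharkov's work on the tropical Ceresa cycle \cite{zharkov}, and the denominator $2$ is related to the one in Morita's extension of the Johnson homomorphism \cite{morita}. The idea of restricting torsion invariants of cycles by reduction and monodromy goes back to Bloch and Esnault \cite{be}; see also \cite{totaro}.

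\subsection*{Structure of the paper}
Section \ref{sec:setup} recalls matroidal degenerations and the Segre cubic. In Section \ref{sec:parity} we obtain the parity obstruction, by projecting a cycle to real tori in which its volume tends to zero. Section \ref{sec:linear} contains three computations with the ten nodes of the Segre cubic. In Section \ref{sec:nf} we use them to prove Theorem \ref{teo:nf} and the main theorem. Theorem \ref{teo:matroid} is proved in Section \ref{sec:other}.

\subsection*{Convention}
The ground field is $\CC$, and cycles have integer coefficients. Normal functions are holomorphic and horizontal. Their components with respect to \eqref{eq:lefschetz} are defined after multiplication by a fixed integer.

\section{Matroidal degenerations and the Segre cubic}\label{sec:setup}

\subsection{Period matrices}
Let $N_\ZZ$ be a lattice of rank $g$ with dual $M_\ZZ$, and give $H_\ZZ=N_\ZZ\oplus M_\ZZ$ its standard symplectic form. We write $N,M,H$ for the complexifications. A point of the Siegel space is an element $\tau\in\Sym^2N\subset\Hom(M,N)$ with positive definite imaginary part. It defines the ppav $A_\tau=N/(N_\ZZ+\tau M_\ZZ)$, whose underlying real torus $T=H_\RR/H_\ZZ$ does not depend on $\tau$.

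An element $n\in\Sym^2N$ acts on $H$, by zero on $N$, and acts on $\Lambda^rH$ as a derivation. These operators commute and kill $\omega$. They have degree one for the grading $(\Lambda^rH)_a=\Lambda^aN\otimes\Lambda^{r-a}M$. For $g=5$ the summands $P=\bigoplus P_a$ and $Q=\bigoplus Q_a$ inherit this structure, and all $P_a$ and $Q_a$ are irreducible under $\operatorname{GL}(N)$.

The Hodge filtration on $H$ is given by $e^{-\tau}M$. So the Griffiths intermediate Jacobian for $d$-cycles is
\begin{equation}\label{eq:J}
\Lambda^{2d+1}H/(F^0+\Lambda^{2d+1}H_\ZZ)\cong\Lambda^{2d+1}H_\RR/\Lambda^{2d+1}H_\ZZ,
\qquad F^p=e^{-\tau}\bigoplus_{a\le d-p}(\Lambda^{2d+1}H)_a .
\end{equation}
A local lift $v$ of a normal function satisfies $dv\in\Omega^1\otimes F^{-1}$.

\begin{dfn}[{cf.~\cite[Def.~4.1]{egfs}}]
Let $(v_s)_{s\in S}$ be a unimodular system of vectors generating $N_\ZZ$, with regular matroid $R$. A \emph{matroidal family} with matroid $R$ is an algebraic family of ppav over the complement $B$ of a normal crossing divisor in a smooth variety $\overline B$, with the following property. Near some point $0\in\overline B$ there are coordinates $(t_s)_{s\in S}$ in which $B=(\Delta^*)^S$, and the period matrix is
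\begin{equation}\label{eq:tau}
\tau(t)=\sum_{s\in S}r_s\frac{\log t_s}{2\pi i}\,n_s+\tau_0(t),\qquad n_s=v_s^2 .
\end{equation}
Here the $r_s$ are positive integers and $\tau_0$ is holomorphic on $\Delta^S$.
\end{dfn}

\subsection{The Segre cubic}
The ten nodes of the Segre cubic threefold can be smoothed independently, and the smoothing parameters are coordinates on its ten-dimensional deformation space (see \cite[\S3]{cmghl}). The Picard--Lefschetz formula and Gwena's computation of the vanishing cycles give:

\begin{fact}[{\cite{gwena}, see also \cite{egfs}}]\label{fact:segre}
The intermediate Jacobians of an algebraic semiuniversal deformation of the Segre cubic form a matroidal family, with all $r_s=1$ and with matroid $R_{10}$. Up to sign, its vectors $v_s$ are
\begin{equation}\label{eq:R10}
e_i\quad\text{and}\quad e_i'=e_{i-1}-e_i+e_{i+1}\qquad(i\in\ZZ/5),
\end{equation}
where $(e_i)$ is a basis of $N_\ZZ$.
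\end{fact}

We call this the \emph{Segre family}. It dominates $\cIJ$. Modulo $e_3$ and $e_4$, the vectors \eqref{eq:R10} become, up to sign and repetition, the positive roots of $A_3$ with simple roots $e_0,-e_1,e_2$. Thus $R_{10}$ has the graphic matroid $M(K_4)$ as a minor.

For computations we use a second model of \eqref{eq:R10}. Index the coordinates of $\CC^6$ by $\ZZ/5\cup\{\infty\}$, and put
$$
N=\Big\{x\in\CC^6\;\Big|\;\sum x_i=0\Big\},\qquad f(a,b,c)=\sum a_ib_ic_i .
$$
The cubic $f(x,x,x)=0$ in $\PP(N)$ is again the Segre cubic. Its singular points are the ten vectors $v_{ij}$ with entry $1$ in the positions $i,j,\infty$ and $-1$ elsewhere. They satisfy $v_{ij}+v_{kl}=v_{ik}+v_{jl}$ for distinct indices. So $e_i=v_{i,i+1}$ and $e_i'=v_{i-1,i+2}$ identify them with \eqref{eq:R10}, and we refer to the $v_s$ as the \emph{nodes}.

Let $W\subset\Sym^2N$ be the span of the $n_s$. These are linearly independent, since $e_{i-1}e_{i+1}$ occurs only in $(e_i')^2$. Hence the quadrics vanishing at the nodes form a space of dimension $5$, which must be the space of polar quadrics $f(a,x,x)$, $a\in N$. Equivalently,
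\begin{equation}\label{eq:W}
W=\{n\in\Sym^2N\mid f(\,\cdot\,,n)=0\}.
\end{equation}

\begin{lem}\label{lem:syzygy}
Let $\alpha:N\to M$ be a homogeneous quadratic map which vanishes at the nodes and satisfies $\alpha(v)(v)=0$ for all $v$. Then $\alpha=0$.
\end{lem}
\begin{proof}
The components of $\alpha$ are polar quadrics, so $\alpha(v)(u)=f(Lu,v,v)$ for an endomorphism $L$ of $N$. The identity $f(Lv,v,v)=0$ says that the group $\exp(\CC L)$ preserves the cubic form. This group therefore fixes each singular point, so all vectors \eqref{eq:R10} are eigenvectors of $L$. Thus $L$ is a scalar, and the identity forces $L=0$.
\end{proof}

\section{Abel--Jacobi invariants near the boundary}\label{sec:parity}

Let $z=\partial\Gamma$ be an integral $r$-cycle homologous to zero in a real torus $\Lambda_\RR/\Lambda$. Integration of translation invariant forms over $\Gamma$ defines an element
$$
\AJ(z)\in\textstyle\bigwedge^{r+1}\Lambda_\RR\big/\bigwedge^{r+1}\Lambda .
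$$
This construction commutes with homomorphisms of tori. For algebraic cycles on $A_\tau$ it is the Abel--Jacobi invariant, through \eqref{eq:J}.

\begin{lem}\label{lem:iso}
Let $z$ be an integral $r$-cycle homologous to zero in $(\RR/\ZZ)^{r+1}$. Then the distance from $\AJ(z)\in\RR/\ZZ$ to $0$ is at most $C_r$ times the mass of $z$, where $C_r$ depends only on $r$.
\end{lem}
\begin{proof}
As a current, $\Gamma$ is an integer valued function $\varphi$, whose total variation is the mass of $z$. Its mean value $\overline\varphi$ represents $\AJ(z)$. Since $\varphi$ takes integer values, $\operatorname{dist}(\overline\varphi,\ZZ)\le\int|\varphi-\overline\varphi|$. Now apply the Poincar\'e inequality for functions of bounded variation.
\end{proof}

\begin{pro}\label{pro:parity}
Consider a matroidal family over $B$ whose matroid has $M(K_4)$ as a minor. Let $B'\to B$ be dominant and generically finite. Let $(Z_b)_{b\in B'}$ be an algebraic family of $d$-cycles of class $m\theta_{g-d}$, where $1\le d\le g-2$. If the normal function of $Z-Z^-$ is torsion modulo the subtorus defined by $\omega^dH$, then $m$ is even.
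\end{pro}

\begin{proof}
\emph{Step 1: seven projections.}
By hypothesis, and by the uniqueness of unimodular realizations, $N_\ZZ$ has a basis $x_1,\dots,x_g$ with two properties. The vectors $x_4,\dots,x_g$ are among the $v_s$. Each of the vectors $x_i$ and $x_i-x_j$, for distinct $i,j\le 3$, is congruent to some $\pm v_s$ modulo $x_4,\dots,x_g$.

Let $y_1,\dots,y_g$ be the dual basis of $M_\ZZ$. Through the duality of $N$ and $M$, we regard the $x_i$ and $y_i$ as coordinates $T\to\RR/\ZZ$. For a nonempty subset $I\subset\{1,2,3\}$, put $\gamma_I=\sum_{i\in I}y_i$. Choose two of the six vectors above which are annihilated by $\gamma_I$, and call them $\alpha_I,\beta_I$. Up to permuting indices, we take
$$
\{x_2,x_3\}\ \text{ for } I=\{1\},\qquad \{x_1-x_2,x_3\}\ \text{ for } I=\{1,2\},\qquad \{x_1-x_2,x_2-x_3\}\ \text{ for } I=\{1,2,3\}.
$$
We order them so that $\alpha_I\wedge\beta_I$ is the contraction of $x_1\wedge x_2\wedge x_3$ with $\gamma_I$. Let
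$$
\pi_I=(\alpha_I,\beta_I,\gamma_I,x_4,y_4,\dots,x_{d+2},y_{d+2}):T\longrightarrow(\RR/\ZZ)^{2d+1},
$$
and let $p_I\in\Lambda^{2d+1}H_\ZZ^*$ be the wedge product of its components. Since $p_I$ is a quadratic function of $\gamma_I$, we have
\begin{equation}\label{eq:seven}
\sum_I(-1)^{|I|}p_I=0 .
\end{equation}
The symplectic form has rank $2d-2$ on the span of the components of $\pi_I$. Therefore $p_I$ annihilates $\omega^dH$.

\emph{Step 2: a reference cycle.}
Let $E_i\subset T$ be the two-torus with coordinates $x_i,y_i$, oriented by the polarization. The topological cycle $q=\sum_{|J|=d}\prod_{j\in J}E_j$ has class $\theta_{g-d}$ and is invariant under $-1$.

Under $\pi_I$, only the terms with $J=\{i,4,\dots,d+2\}$ and $i\in I$ can have $2d$-dimensional image. It follows that, as currents,
$$
\pi_{I*}q=\pm\, c_I\times(\RR/\ZZ)^{2d-1}.
$$
Here $c_I$ is the sum, over $i\in I$, of the straight loops through the origin of $(\RR/\ZZ)^2$ with homology classes $(y_i(\alpha_I),y_i(\beta_I))$. For $|I|=1$ the loop is constant. For $|I|=2$ the two loops are opposite. For $|I|=3$ the classes are $(1,0),(-1,1),(0,-1)$, up to exchanging the coordinates, so $c_I$ bounds a triangle of area $1/2$. Hence $\pi_{I*}q$ is homologous to zero, and
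\begin{equation}\label{eq:half}
\AJ(\pi_{I*}q)=0\ \text{ if }|I|\le2,\qquad \AJ(\pi_{I*}q)=\tfrac12\ \text{ if }|I|=3 .
\end{equation}

After shrinking $B'$, we may assume that it is finite \'etale over a dense open subset of $B$, and that the components of $Z$ are images of smooth projective families. Let $U$ be the universal cover of $(\Delta^*)^S$, and let $U'$ be a connected component of $U\times_BB'$. Its image is dense in $U$. Over $U'$ all fibers are identified with $T$, and
$$
u(b)=\AJ(Z_b-mq)
$$
is a continuous function on $U'$. We have $2u=\AJ(Z-Z^-)$, because $-1$ acts by $-1$ on $\Lambda^{2d+1}H$. By hypothesis $p_I(u)$ is torsion. It is therefore a constant $u_I\in\RR/\ZZ$, and for every $b\in U'$,
\begin{equation}\label{eq:uI}
u_I=\AJ(\pi_{I*}Z_b)-m\AJ(\pi_{I*}q).
\end{equation}

\emph{Step 3: degeneration.}
Fix $I$. Let $F\subset S$ consist of the $g-1$ elements giving $x_4,\dots,x_g$ and lifts of $\pm\alpha_I,\pm\beta_I$. Start at a point of $U$ lying over a small neighborhood of $0$. Multiply the $t_s$ with $s\in F$ by $e^{-L}$, and let $L\to+\infty$.

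Write $\tau=\tau_1+i\tau_2$. By \eqref{eq:tau}, the real part $\tau_1$ stays bounded, while $\tau_2=\frac L{2\pi}\sum_{s\in F}r_sn_s+O(1)$, with a remainder that is uniformly positive definite. For the flat K\"ahler metric of the polarization, the covectors $x\in N_\RR$ and $y\in M_\RR$ have norms
$$
\|x\|^2=\tau_2^{-1}(x,x),\qquad \|y\|^2=\tau_2(y,y)+\tau_2^{-1}(\tau_1y,\tau_1y).
$$
The $d+1$ covectors $\alpha_I,\beta_I,x_4,\dots,x_{d+2}$ lie in the span of the $v_s$, $s\in F$, so they have norm $O(L^{-1/2})$. The covector $\gamma_I$ annihilates this span, so it has norm $O(1)$. The $d-1$ covectors $y_4,\dots,y_{d+2}$ have norm $O(L^{1/2})$. Thus the product of the norms of any $2d$ components of $\pi_I$ is $O(L^{-1/2})$. The same estimate holds at points $b_L\in U'$ chosen sufficiently close to this ray.

By Wirtinger's theorem, the volume of each component of $Z_b$ is determined by its degree, and is independent of $b$. Hence the mass of $\pi_{I*}Z_{b_L}$ tends to zero. Lemma \ref{lem:iso}, together with \eqref{eq:half} and \eqref{eq:uI}, gives $u_I=0$ for $|I|\le2$ and $u_I=m/2$ for $|I|=3$. By \eqref{eq:seven}, we conclude that $m/2=0$ in $\RR/\ZZ$.
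\end{proof}

\section{Linear algebra of the monodromy cone $R_{10}$}\label{sec:linear}

In this section $g=5$, and the $v_s$ are the ten nodes. Let $V$ be $P$ or $Q$, and let $W'\subset\Sym^2N$ be a subspace. A \emph{cocycle} on $W'$ is a linear map $x:W'\to V$ with $n\,x(n')=n'x(n)$ for all $n,n'\in W'$. It is a \emph{coboundary} if $x(n)=ny$ for some $y\in V$. We write $x_s=x(n_s)$.

\subsection{The primitive part of $\Lambda^3H$}
We have $P_3=\Lambda^3N$ and $P_2\subset\Hom(N,\Lambda^2N)$. The element $v^2$ acts on $w\in P_2$ by $v^2w=v\wedge w(v)$.

\begin{lem}\label{lem:rank}
If $w\in P_2$ is nonzero, then the ten vectors $n_sw\in P_3$ span a space of dimension at least two.
\end{lem}
\begin{proof}
Use a volume form to identify $\Lambda^3N$ with the space of alternating forms on $N$. Then $\sigma_v=v\wedge w(v)$ is an alternating form depending quadratically on $v$, and $\sigma_v(v,\cdot)=0$. Suppose that $\sigma_{v_s}=\xi_s\eta$ for all $s$, with $\xi_s\in\CC$ and $\eta$ fixed. Let $K$ be the kernel of $\eta$.

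For $u\in K$, Lemma \ref{lem:syzygy} applies to $v\mapsto\sigma_v(u,\cdot)$. This gives
\begin{equation}\label{eq:row}
\sigma_v(u,\cdot)=0\qquad(u\in K,\ v\in N).
\end{equation}
Consequently $\sigma_{zu+u'}(u',\cdot)=0$ for all $z\in\CC$, $u\in K$ and $u'\in N$. The coefficient of $z^2$ shows that $\sigma_u=0$. So $\sigma$ vanishes at the nodes lying in $K$. At a node $v_s\notin K$, the equality $\xi_s\eta(v_s,\cdot)=\sigma_{v_s}(v_s,\cdot)=0$ gives $\xi_s=0$.

Thus $\sigma$ vanishes at all nodes, and we may take $\eta=0$. Now \eqref{eq:row} says that $\sigma=0$. The equivariant map $w\mapsto\sigma$ is nonzero on the irreducible module $P_2$, so $w=0$.
\end{proof}

\begin{pro}\label{pro:P}
Let $x:W\to P$ be a cocycle with $x_s\in n_sP$ for all $s$. Then $x$ differs by a coboundary from a cocycle with values in $P_3$.
\end{pro}
\begin{proof}
We treat the graded components separately. The component of degree $0$ vanishes by hypothesis.

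In degree $1$ we have $x_s=v_s\otimes\zeta_s$, where $\zeta_s\in\Lambda^2M$ and $\zeta_s(v_s,\cdot)=0$. The cocycle condition is $\zeta_s(v_t,\cdot)=-\zeta_t(v_s,\cdot)$. So $y(e_i,e_j,e_k)=\zeta_{e_i}(e_j,e_k)$ defines an element $y\in\Lambda^3M=P_0$. After subtracting its coboundary, all $\zeta_{e_i}$ vanish. Then $\zeta_t(e_i,\cdot)=0$ for all $t$ and $i$, so $x=0$.

In degree $2$ we have $x_s(v)=v_s\wedge A_s(v)$ with $A_s\in\operatorname{End}(N/\CC v_s)$. The cocycle condition is
\begin{equation}\label{eq:A}
A_s(v_t)+A_t(v_s)\in\langle v_s,v_t\rangle .
\end{equation}
Coboundaries in $\Lambda^3H$ are given by $A_s=\beta(v_s,\cdot)$, with $\beta\in\Hom(\Lambda^2N,N)$. A scalar $A_s$ corresponds to $x_s\in\omega H$. Since we may project to $P$ at the end, it suffices to make all $A_s$ scalar by subtracting such a coboundary.

By \eqref{eq:A} we can choose $\beta(e_i,e_j)$ congruent to $A_{e_i}(e_j)$ modulo $e_i$, and to $-A_{e_j}(e_i)$ modulo $e_j$. We may therefore assume that all $A_{e_i}$ vanish. Then \eqref{eq:A} says that the images of all five $e_j$ are eigenvectors of $A_{e_i'}$. The images of $e_{i-1},e_i,e_{i+1}$ are pairwise independent and span a plane, so they have the same eigenvalue. Subtracting a scalar, which preserves \eqref{eq:A}, we make this eigenvalue zero. Let $\lambda_i$ and $\mu_i$ be the eigenvalues on $e_{i+2}$ and $e_{i+3}$.

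For the pair $e_0',e_2'$, condition \eqref{eq:A} reads
$$
-\lambda_0e_2+\mu_0e_3+\lambda_2e_4-\mu_2e_0\in\langle e_0',e_2'\rangle .
$$
The left side does not involve $e_1$, so it is a multiple of $e_2'-e_0'=-e_2+e_3-e_4+e_0$. Hence $\lambda_0=\mu_0=-\lambda_2$. By cyclic symmetry, $\lambda_i=\mu_i=-\lambda_{i+2}$ for all $i$. As $5$ is odd, all $\lambda_i$ and $\mu_i$ vanish.
\end{proof}

\subsection{The primitive part of $\Lambda^5H$}
The module $Q_a$ has highest weight $(1^a,(-1)^{5-a})$. Up to a twist by the determinant, it is therefore the space of functions $x(u_1,\dots,u_{5-a})$ of vectors in $N$ which are quadratic forms in $u_1\wedge\dots\wedge u_{5-a}$. By Pieri's rule there is only one equivariant map $\Sym^2N\otimes Q_a\to Q_{a+1}$, up to a scalar. For $0\le a\le4$ the action is nonzero, since $Q$ is irreducible under the symplectic group. We can thus normalize the identifications so that
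$$
(v^2x)(u_2,\dots,u_{5-a})=x(v,u_2,\dots,u_{5-a}).
$$

\begin{pro}\label{pro:Q}
Let $W'\subset\Sym^2N$ be a subspace strictly containing $W$. For $a\le3$, every cocycle $W'\to Q_a$ is a coboundary.
\end{pro}

\begin{proof}
\emph{Step 1: if $x:W\to Q_a$ is a cocycle, then $x_s$ is unchanged when a multiple of $v_s$ is added to one of its arguments.}
Fixing all but two arguments reduces this to the case $a=3$. For $v\in N$, let $\alpha(v)\in M$ be the differential at $u=v_s$ of the quadratic form $u\mapsto x_s(v,u)$. This form has $v$ in its kernel, so $\alpha(v)(v)=0$. For $v=v_t$ the form equals $x_t(v_s,u)$, which has $v_s$ in its kernel. So $\alpha$ vanishes at all nodes. By Lemma \ref{lem:syzygy} we have $\alpha=0$, as required.

We record a consequence:
\begin{equation}\label{eq:inj}
\text{if $a\le3$ and $y\in Q_a$ is killed by $W$, then $y=0$.}
\end{equation}
Indeed, for each $s$ the assignment $x_s=y$, $x_t=0$ for $t\ne s$, is a cocycle. So $y$ is invariant under translation by all nodes in each argument, and hence vanishes.

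\emph{Step 2: the cocycles $W\to Q_a$ modulo coboundaries form a space of dimension $0$ for $a\le2$, and of dimension at most $1$ for $a=3$.}
For $a=0$, the function $x_s$ is a multiple of $\det^2$, and vanishes by Step 1. Let $a\ge1$, and put $M_s=v_s^\perp\subset M$. By Step 1, $x_s$ is a quadratic form in $v_s\wedge u_1\wedge\dots\wedge u_{5-a}$. Using a volume form, we view it as a quadratic function $y_s$ on the decomposable vectors of $\Lambda^{a-1}M_s$. The cocycle condition says that $y_s$ and $y_t$ agree on $M_s\cap M_t$. The cocycle is a coboundary exactly when the $y_s$ are the restrictions of one such function on $M$.

Decompose these functions by multidegree in the coordinates $e_0,\dots,e_4$ on $M$. Restriction to the hyperplane $e_i=0$ kills the multidegrees involving $e_i$, and is an isomorphism on the others. So the five functions $y_{e_i}$ glue, and after subtracting a coboundary they all vanish.

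On $M_{e_i'}$ use the coordinates $e_{i-1},e_{i+1},e_{i+2},e_{i+3}$. The function $y_{e_i'}$ has total degree $2a-2\le 4$ and vanishes on all four coordinate hyperplanes. It is therefore zero if $a\le2$. If $a=3$ it has multidegree $(1,1,1,1)$, so by the Pl\"ucker relation
$$
y_{e_i'}=c_i\,p_{i-1,i+1}\,p_{i+2,i+3}+c_i'\,p_{i-1,i+2}\,p_{i+1,i+3},\qquad p_{jk}=e_j\wedge e_k .
$$
It also vanishes on the hyperplane $e_i=0$, where $e_{i+1}=-e_{i-1}$. This gives $c_i'=0$.

The pairs $e_{i-1},e_{i+1}$ and $e_{i+2},e_{i+3}$ are each independent modulo $\langle e_i',e_{i+1}'\rangle$. So $p_{i-1,i+1}p_{i+2,i+3}$ does not vanish identically on $M_{e_i'}\cap M_{e_{i+1}'}$. Hence $c_{i+1}=0$ implies $c_i=0$, and the cocycle is determined by $c_0$.

\emph{Step 3: a cocycle $W\to Q_3$ which extends to no larger subspace.}
For $v\in N$, define $\phi(v^2)\in Q_3$ by
$$
\phi(v^2)(u,u')=f(v,u,u)f(v,u',u')-f(v,u,u')^2,
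$$
and extend $\phi$ linearly to $\Sym^2N$. Then
$$
\big(w^2\phi(v^2)-v^2\phi(w^2)\big)(u)=f(v,w,w)f(v,u,u)-f(w,v,v)f(w,u,u).
$$
If $v$ is a node, the last term vanishes. Writing $\lambda_n=f(\,\cdot\,,n)\in M$, we obtain for all $n\in\Sym^2N$
$$
\big(n\,\phi(n_s)-n_s\phi(n)\big)(u)=\lambda_n(v_s)f(v_s,u,u).
$$
By \eqref{eq:W}, the restriction $\phi|_W$ is a cocycle. Suppose that it extends to a cocycle on $W+\CC n$, with value $\phi(n)+z$ at $n$. Then
\begin{equation}\label{eq:z}
z(v_s,u)=\lambda_n(v_s)f(v_s,u,u)\qquad\text{for all $s$ and $u$.}
\end{equation}
Write $z(v,u)=b(v\wedge u,v\wedge u)$ with $b$ symmetric and bilinear. Consider the vectors $o=(0,0,0,0,1,-1)$ and
$$
a_1=(1,1,-1,-1,0,0),\quad a_2=(1,-1,1,-1,0,0),\quad a_3=(1,-1,-1,1,0,0).
$$
The six vectors $a_i\pm o$ are nodes up to sign. Let $u=\sum h_ia_i$. Then $f(o,u,u)=0$ and $f(u,u,u)=24h_1h_2h_3$. Subtracting the equations \eqref{eq:z} for $a_i+o$ and $a_i-o$ gives
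$$
4\,b(a_i\wedge u,o\wedge u)=2\lambda_n(o)f(a_i,u,u).
$$
Multiply by $h_i$ and sum over $i$. The left side vanishes, so $\lambda_n(o)=0$. Permuting the six coordinates, we find that $\lambda_n$ vanishes on a spanning set of $N$. By \eqref{eq:W}, this means that $n\in W$.

\emph{Step 4: conclusion.}
Coboundaries extend to all of $\Sym^2N$. By Step 3, $\phi|_W$ is therefore not a coboundary, and it spans the space in Step 2 for $a=3$.

Now let $x:W'\to Q_a$ be a cocycle. By Steps 2 and 3, its restriction to $W$ is a coboundary, so we may assume that this restriction is zero. Then $n_sx(n)=n\,x_s=0$ for all $s$ and all $n\in W'$. By \eqref{eq:inj} we have $x=0$.
\end{proof}

\section{Normal functions and the proof of the main theorem}\label{sec:nf}

\subsection{Flat lifts}
Let $B$ and $Y\supset\cIJ$ be as in Theorem \ref{teo:nf}. The monodromy group of cubic threefolds is Zariski dense in $\operatorname{Sp}_{10}$ \cite{beauville}, so $Y$ contains Hodge generic points. The connected algebraic monodromy group over $B$ is then a nontrivial normal subgroup of $\operatorname{Sp}_{10}$ \cite{andre}, hence the whole group. In particular, the local systems $P$ and $Q$ on $B$ are irreducible and nontrivial. The following argument is standard (cf.~\cite[Ch.~7]{voisinbook}).

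\begin{lem}\label{lem:flat}
Let $V$ be $P$ or $Q$. A normal function on $B$ for $V$ which has a flat lift on some nonempty analytic open set is torsion.
\end{lem}
\begin{proof}
The flat sections of $V$ lying in $F^0$ form a proper local subsystem, so they are all zero. Hence flat lifts are unique up to the lattice. By the identity principle, the continuation of a flat lift $v$ along any loop is again a lift. So the image of $v$ in $V/V_\QQ=V_\QQ\otimes\CC/\QQ$ is monodromy invariant. Since $V_\QQ$ has no invariants, $v$ is rational.
\end{proof}

\subsection{Proof of Theorem \ref{teo:nf}(2)}
Let $e=\dim Y\ge11$. In the Grassmannian of $e$-dimensional subspaces of $\Sym^2N$, let $\Sigma$ be the set of those $W'$ which carry a cocycle $W'\to Q_a$, for some $a\le3$, that is not a coboundary. By semicontinuity, $\Sigma$ is closed.

Choose an irreducible component $\widetilde Y$ of the preimage of $Y$ in the Siegel space which contains the period matrices \eqref{eq:tau} of the Segre family. Suppose that the tangent space of $\widetilde Y$ lies in $\Sigma$ at every smooth point. Whitney's condition (a) holds at a general point of any subvariety \cite{whitney}. So for general $t$ there is a limit of these tangent spaces, necessarily in $\Sigma$, which contains the ten vectors
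$$
D_s\tau(t)=n_s+D_s\tau_0(t),\qquad D_s=2\pi i\,t_s\frac{\partial}{\partial t_s}.
$$
Letting $t\to0$, we get an element of $\Sigma$ containing $W$. This contradicts Proposition \ref{pro:Q}.

Hence there is a ball in $B$ on which $\tau$ is an immersion with tangent spaces outside $\Sigma$. Let $v$ be a lift of the normal function on this ball. Then $e^\tau dv$ takes values in $\bigoplus_{a\le3}Q_a$. Since $dv$ is closed, the component of $e^\tau dv$ of highest degree $a$ is a cocycle at each point. It is therefore locally of the form $d\tau\cdot y$, for a holomorphic function $y$ with values in $Q_{a-1}$. Adding $e^{-\tau}y\in F^0$ to $v$ removes this component. After at most four such steps we have $dv=0$, and Lemma \ref{lem:flat} applies.\qed

\subsection{Proof of Theorem \ref{teo:nf}(1)}
Replacing $B$ by a generically finite cover, we may assume that it is finite \'etale over a dense open subset of the base of the Segre family. The normal function then has finitely many branches over the complement of a proper analytic subset of $(\Delta^*)^{10}$.

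We use admissibility in the following form \cite{saito}. On a disk transverse to a general point of a boundary divisor with unipotent monodromy $\gamma$, a lift $v$ has logarithmic growth, and $(\gamma-1)v\in(\gamma-1)P_\QQ$. Normal functions of algebraic families of cycles are admissible.

\emph{Step 1: the branches are unramified over $(\Delta^*)^{10}$.}
A lift $v$ modulo $F^0$ is given by the components $w\in P_2$ and $\eta\in P_3$ of $e^\tau v$. Horizontality is the equation $d\eta=d\tau\cdot w$. Define
$$
\Theta_t:P_2\to\CC^{10}\otimes P_3,\qquad \Theta_t(w)=(D_s\tau(t)\cdot w)_s .
$$
This map is holomorphic in $t\in\Delta^{10}$. By Lemma \ref{lem:rank}, after shrinking the polydisk, $\Theta_t$ is injective and its image contains no tensor of rank one. So $\eta$ determines $w$, and horizontality becomes the first order linear system
\begin{equation}\label{eq:pde}
(D_s\eta)_s\in\operatorname{im}\Theta_t .
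\end{equation}
Its symbol at a covector $\xi\ne0$ is the map $\eta\mapsto\xi\otimes\eta$ modulo $\operatorname{im}\Theta_t$, which is injective. Thus the characteristic variety of the system over $(\Delta^*)^{10}$ lies in the zero section. The corresponding $\mathcal D$-module is a vector bundle with flat connection \cite[\S2.2]{htt}, and the solutions of \eqref{eq:pde} form a local system.

This local system contains $P$, as the solutions $(e^\tau v)_3$ with $v$ constant. Fix a germ $\eta$ coming from the normal function. Every loop in $(\Delta^*)^{10}$ can be moved off the analytic subset above, and there are only finitely many branches. Hence there is an integer $e>0$ such that continuing $\eta$ along $e$ turns around any divisor $t_s=0$ changes it by an element of $P$.

\emph{Step 2: the monodromy.}
Let $\mathsf N_s$ be $1/e$ times the logarithm of this continuation operator on $P+\CC\eta$. These operators commute, and $\mathsf N_s$ restricts to $n_s$ on $P$. So $x_s=\mathsf N_s\eta$ defines a cocycle $W\to P$, and $x_s\in n_sP$ by admissibility.

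By Proposition \ref{pro:P}, after subtracting an element of $P$ from $\eta$, we have $x_s\in P_3$ for all $s$. The elements of $P_3$ are the constant solutions. Thus
$$
\eta-\sum_s x_s\frac{\log t_s}{2\pi i}
$$
is a single valued function of the $t_s^{1/e}$. By logarithmic growth it has no negative Laurent coefficients, so it is holomorphic at the origin.

Evaluating \eqref{eq:pde} at $t=0$ gives $(x_s)_s=\Theta_0(w_0)$ for some $w_0\in P_2$. Subtracting the solution $\tau\cdot w_0$, which belongs to $P$, we may assume that $\eta$ itself is a power series in the $t_s^{1/e}$.

\emph{Step 3: conclusion.}
Suppose that $\eta$ is not constant, and let $\eta_ct^c$ be a nonconstant monomial in it of least total degree. The terms of least degree in \eqref{eq:pde} give $c\otimes\eta_c\in\operatorname{im}\Theta_0$. This contradicts Lemma \ref{lem:rank}. Hence $\eta$ is constant, and the original germ belongs to $P$. In other words the normal function has a flat lift, and Lemma \ref{lem:flat} applies.\qed

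\subsection{Proofs of Theorem \ref{teo:main} and Corollary \ref{cor:classes}}
The Fano surface shows that $\cIJ\subset\calZ_{5,3}$. Suppose that $\cIJ\subsetneq Y\subset\calZ_{5,3}$, with $Y$ closed and irreducible.

Add a level structure, and consider the relative Chow varieties of pairs of effective $2$-cycles. They have countably many components, each proper over the base. We can therefore find an irreducible variety $\mathcal C$, proper, surjective and generically finite over $Y$, which parameterizes cycles $Z_b$ of class $m\theta_3$, with $m$ odd.

By Theorem \ref{teo:nf}(2), a fixed integer kills the $Q$-component of $\AJ(Z_b-Z_b^-)$ on a dense open subset of $\mathcal C$. Abel--Jacobi invariants vary holomorphically along smooth curves mapping to $\mathcal C$. So the same integer kills this component at every point of $\mathcal C$.

Choose an irreducible subvariety of $\mathcal C$ that is dominant and generically finite over $\cIJ$. It gives a family of cycles of class $m\theta_3$ over a generically finite cover of the base of the Segre family. The $Q$-component of its normal function is torsion by the above, and the $\omega P$-component is torsion by Theorem \ref{teo:nf}(1). By \eqref{eq:lefschetz}, the normal function is torsion modulo $\omega^2H$. Since $R_{10}$ has an $M(K_4)$-minor, Proposition \ref{pro:parity} shows that $m$ is even. This contradiction proves Theorem \ref{teo:main}.

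For $d=1$ and $d=3$, the variation $\Lambda^{2d+1}H/\omega^dH$ is $P$, up to a Tate twist. Theorem \ref{teo:nf}(1) and Proposition \ref{pro:parity} therefore show that $\cIJ$ is contained in neither $\calZ_{5,4}$ nor $\calZ_{5,2}$. (The first statement recovers \cite[Thm.~1.3]{egfs}.) The same then holds for every $Y\supset\cIJ$. A very general member of $Y$ is Hodge generic, so its integral Hodge classes are the multiples of the $\theta_k$. Since $2\theta_k$ is algebraic, Corollary \ref{cor:classes} follows.\qed

\section{Minimal classes in other matroidal families}\label{sec:other}

The algebraicity of a minimal class passes to the abelian part of a degeneration of torus rank $1$ in two ways.

\begin{lem}\label{lem:boundary}
Consider a family of ppav in $\calZ_{g,k}$ over a punctured curve, with semi-abelian reduction of torus rank $1$ at the puncture. Then the abelian part $A'$ of the limit lies in $\calZ_{g-1,k}\cap\calZ_{g-1,k-1}$.
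\end{lem}
\begin{proof}
After a finite base change there is a family of cycles $Z_t$ of class $m\theta_k$, with $m$ odd. Mumford's construction \cite{mumford,kunnemann} provides a regular projective model. Its central fiber is a cycle of topologically trivial $\PP^1$-bundles over $A'$, in which consecutive components meet along a copy of $A'$.

Let $\delta$ be the primitive vanishing cycle, and choose an orthogonal splitting $H_\ZZ=H'\oplus\langle\delta,\delta'\rangle$. Then $H'\cong\delta^\perp/\delta=H_1(A',\ZZ)$ as symplectic lattices.

A component of the double locus can be pushed into a nearby fiber, because its normal line bundles are topologically trivial. The resulting map pulls back $\theta$ to the polarization of $A'$. So the closure of $Z$ restricts to a cycle of class $m\theta_k$ on $A'$.

Over a small disk, the model has first homology $H_\ZZ/\ZZ\delta$. Since $A'$ is a torus, the projection of this group to $H'$ is induced by a continuous map $\rho$ from the model to $A'$. On each component of the central fiber, $\rho$ is homotopic to the bundle projection. Pushing down the components of the limit cycle $Z_0$ thus gives a cycle of class $\rho_*[Z_t]=m\theta_{k-1}$.
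\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:matroid}]
In a matroidal family with matroid $R$, the abelian parts along the divisor $t_s=0$ have as period matrix the image of \eqref{eq:tau} in $\Sym^2(N/\CC v_s)$. After fixing the parameters that correspond to loops, they form a matroidal family for the contraction $R/s$. By Lemma \ref{lem:boundary}, contraction preserves the algebraicity hypothesis, and we may choose whether to lower $k$ or $g-k$ by one.

Suppose that $R$ is not cographic. By Tutte's theorem \cite{oxley}, some contraction of $R$ has rank $g'=4$ and contains $M(K_5)$, or has rank $g'=5$ and contains $M(K_{3,3})$. The corresponding family lies in $\calZ_{g',k'}$ for every $k'$ with
$$
\max(2,\,g'-g+k)\le k'\le\min(g'-1,\,k).
$$
This range is not empty. If $g'=5$, it consists of the single value $3$ only when $(g,k)=(5,3)$. So we may take $k'=2$ or $k'=g'-1$.

An endomorphism of a very general fiber of this family commutes with the $n_s$, so it preserves each line $\CC v_s$. It is a scalar, because $M(K_5)$ and $M(K_{3,3})$ are connected. By hard Lefschetz, the integral Hodge classes of curves are therefore the multiples of $\theta_{g'-1}$. By \cite[Thm.~1.6]{egfs}, every curve on this fiber has class an even multiple of $\theta_{g'-1}$. This excludes $k'=g'-1$.

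Finally, let $k'=2$, and let $Z=\sum a_iZ_i$ have class $m\theta_2$, with $m$ odd. If $g'=4$, then $Z\cdot\theta$ has class $3m\theta_3$, a contradiction. If $g'=5$, consider $\xi=\sum a_i[\mathcal O_{Z_i}]$. Chern characters on a torus are integral, so $\operatorname{ch}_4(\xi)=b\,\theta_4$ with $b\in\ZZ$. Since $c_1(\xi)=0$, we have
$$
c_4(\xi)=\tfrac12\operatorname{ch}_2(\xi)^2-6\operatorname{ch}_4(\xi)=(3m^2-6b)\,\theta_4 .
$$
This is an algebraic odd multiple of $\theta_4$, which is again a contradiction.
\end{proof}

\end{document}
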